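\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Ultrapower Axiom Implies Close Comparison\\ of Countably Closed Extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\UA}{{\rm UA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}{<_{\Bbbk}}
\newcommand{\kle}{\leq_{\Bbbk}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ultrapower Axiom (UA), although it speaks only of ultrafilters, yields a comparison lemma for extenders. Under UA, any two elementary embeddings of the universe, at least one of which has a countably closed target, can be compared by close embeddings. Moreover, any set of countably closed extender ultrapowers can be compared simultaneously. The proof uses no canonical inner model and no bound on the large cardinals present. It follows that the Close Comparison principle, which Kaplan established in certain forcing extensions of the minimal model with a strong cardinal, is equivalent to UA.
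\end{abstract}

\section{Introduction}

Goldberg's Ultrapower Axiom (\UA) isolates what the comparison lemma of inner model theory says about $\sigma$-complete ultrafilters: two ultrapowers of the universe always have a common internal ultrapower. It supports a detailed structure theory for strong compactness and supercompactness \cite{GoldbergBook}. The comparison lemma itself, however, is a statement about extenders. One would therefore like an abstract comparison principle for extenders which can accompany \UA{} through the large cardinal hierarchy. The problem is taken up in \cite{GoldbergNotes}. It has gained interest from Poveda's recent preprint \cite{Poveda}, according to which $V=\text{Ultimate-}L$ is incompatible with a supercompact cardinal.

The obvious candidate is the Extender Power Axiom (EPA), which asks that two extender ultrapowers have a common internal extender ultrapower. Goldberg showed that EPA is false if there is a cardinal $\kappa$ such that every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter \cite[Theorem 2.3]{GoldbergNotes}. A weaker requirement is that the comparison maps be \emph{close}: each of their derived ultrafilters must belong to the domain, although the maps need not be definable there. This is the kind of map that appears in Woodin's Weak Comparison principle \cite{Woodin}.

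Let \emph{Close Comparison} be the assertion that any two elementary embeddings of $V$ with countably closed targets can be compared by close embeddings. Kaplan \cite{Kaplan} proved that it holds after suitably spaced discrete product forcing over the minimal canonical model $L[\vec E]$ with a strong cardinal. His argument identifies the two embeddings as lifts of finite iterations of $L[\vec E]$, and then lifts the comparison of those iterations. It thus depends on the underlying canonical model, on the forcing, and on the absence of overlapping extenders.

We show that Close Comparison, in a stronger form, holds in every model of \UA.

\begin{theorem}\label{Thm:Main}
Assume \UA. Let $j_0\colon V\to M$ and $j_1\colon V\to N$ be elementary embeddings, and suppose that ${}^\omega M\subseteq M$. Then there are an inner model $P$ and close embeddings $i_0\colon M\to P$ and $i_1\colon N\to P$ such that $i_0\circ j_0=i_1\circ j_1$. If also ${}^\omega N\subseteq N$, then we may take ${}^\omega P\subseteq P$.
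\end{theorem}

The embeddings may come from long or overlapping extenders, and nothing is assumed about $j_1$. The theorem extends from pairs to arbitrary sets of extenders.

\begin{theorem}\label{Thm:Simultaneous}
Assume \UA. Let $\la E_\xi\colon\xi<\theta\ra$ be a sequence of extenders with countably closed ultrapowers, and let $j\colon V\to N$ be an elementary embedding. Then there are an inner model $P$ and close embeddings $e\colon N\to P$ and $i_\xi\colon M_{E_\xi}\to P$ such that $i_\xi\circ j_{E_\xi}=e\circ j$ for all $\xi<\theta$.
\end{theorem}

Goldberg observed that a comparison of two ultrapowers by close embeddings gives one by internal ultrapowers (see \cite[Section 2]{Kaplan}). We therefore obtain an equivalence.

\begin{corollary}\label{Cor:Equivalence}
Over {\rm ZFC}, \UA{} is equivalent to Close Comparison.
\end{corollary}

So Close Comparison is compatible with exactly the same large cardinals as \UA, and every forcing that preserves \UA{} preserves it. For example, it holds in the model of \cite{BenNeriaKaplan}, where GCH fails at a measurable cardinal.

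We briefly describe the method. An elementary embedding is the direct limit of its derived ultrapowers, and \UA{} provides a canonical comparison of each derived ultrapower of $j_0$ with each derived ultrapower of $j_1$. The difficulty is that the factor maps between derived ultrapowers are usually not internal, so these comparisons do not form a directed system. We show that a single derived ultrapower of $j_1$ controls enough of them for a limit to exist (Lemma \ref{Lem:Stabilization}). As a by-product, all the measures that generate $i_1$ lie in one finitely generated hull of $N$. This is what makes the limit models in Theorem \ref{Thm:Simultaneous} wellfounded.

The canonical comparison of two ultrapowers and its minimality in the Ketonen order are due to Goldberg \cite[Section 5.4]{GoldbergBook}. Descent in the Ketonen order also drives his analysis of the Rudin--Frol\'ik order \cite[Section 5.3]{GoldbergBook}, and he has applied \UA{} to extender embeddings in \cite{GoldbergUniqueness}. The new ingredients here are Lemma \ref{Lem:Stabilization} and the constructions based on it. We do not settle the case in which neither target is countably closed; see Question \ref{Q}.

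The paper is organized as follows.
\begin{itemize}
\item Section \ref{Sec:Background} collects the facts about close embeddings and the published results that we use.
\item Section \ref{Sec:Translations} presents Goldberg's canonical comparison in the form we need.
\item Section \ref{Sec:One} compares a countably closed extender ultrapower with an arbitrary embedding.
\item Section \ref{Sec:Set} proves Theorem \ref{Thm:Simultaneous}.
\item Section \ref{Sec:General} shows that under \UA{} every embedding with a countably closed target comes from an extender, and concludes the proofs of Theorem \ref{Thm:Main} and Corollary \ref{Cor:Equivalence}.
\end{itemize}

We work in ZFC. An \emph{embedding} is an elementary embedding between inner models of ZFC which is definable in $V$ from parameters, so statements about all embeddings are schemes. A \emph{measure} is a $\sigma$-complete ultrafilter, possibly principal. If $Z$ is a measure of an inner model $N$, its ultrapower is $j^N_Z\colon N\to M^N_Z$, and $\id_Z$ denotes $[\id]_Z$. We omit the superscript when $N=V$.

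\section{\UA{} and close embeddings}\label{Sec:Background}

Let $k\colon N\to Q$ be an embedding and let $x\in k(X)$. The ultrafilter on $X$ \emph{derived from $k$ and $x$} is
$$D=\{A\in\mathcal P(X)\cap N\colon x\in k(A)\}.$$
Whether $D\in N$ does not depend on the choice of $X$. If $D\in N$, then $D$ is a measure of $N$, and $[F]_D\mapsto k(F)(x)$ is an embedding of $M^N_D$ into $Q$, called the \emph{factor map}.

We call $k$ an \emph{ultrapower embedding} if $Q=\{k(F)(x)\colon F\in N\}$ for some $x\in Q$. It is an \emph{internal} ultrapower embedding if moreover $D\in N$, so that $k=j^N_D$. A composition of two ultrapower embeddings is an ultrapower embedding.

\begin{definition}
\UA{} is the statement that for all measures $U,W$ there are internal ultrapower embeddings $i_0\colon M_U\to Q$ and $i_1\colon M_W\to Q$ with $i_0\circ j_U=i_1\circ j_W$.

An embedding $k\colon N\to Q$ is \emph{close} if $k^{-1}[y]\in N$ for all $y\in Q$.
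\end{definition}

\begin{lemma}[Folklore]\label{Lem:Close}
Let $k\colon N\to Q$ and $h\colon Q\to R$ be embeddings.
\begin{enumerate}
\item $k$ is close if and only if every ultrafilter derived from $k$ belongs to $N$.
\item If $k$ and $h$ are close, so is $h\circ k$. If $h\circ k$ is close, so is $k$.
\item Suppose that $Q=\{k(F)(x)\colon F\in N,\ x\in\Gamma\}$, and that for each $x\in\Gamma$ the ultrafilter derived from $k$ and $x$ belongs to $N$. Then $k$ is close.
\item An ultrapower embedding is close if and only if it is internal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ultrafilter on $X$ derived from $x$ is the preimage under $k$ of $\{B\in\mathcal P(k(X))^Q\colon x\in B\}$. Conversely, let $y\in Q$, let $X=V_\alpha^N$ with $\alpha>\mathrm{rank}(y)$, and let $D$ be the ultrafilter on $X$ derived from $y$. Then
$$k^{-1}[y]=\{u\in X\colon\{z\in X\colon u\in z\}\in D\}.$$

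(2) Use $(h\circ k)^{-1}[z]=k^{-1}[h^{-1}[z]]$ and $k^{-1}[y]=(h\circ k)^{-1}[h(y)]$.

(3) The ultrafilter derived from $k(F)(x)$ is the pushforward by $F$ of the one derived from $x$. Now apply (1).

(4) This follows from (1) and (3).
\end{proof}

\begin{definition}
Let $Z,Z'$ be measures on an ordinal $\delta$. The \emph{Ketonen order} is defined by setting $Z\ket Z'$ if there is a measure $Y$ of $M_{Z'}$ on $j_{Z'}(\delta)$ such that $j_{Z'}[Z]\subseteq Y$ and $\{\xi\colon\xi<\id_{Z'}\}\in Y$. We write $Z\kle Z'$ if $Z\ket Z'$ or $Z=Z'$.
\end{definition}

We use three theorems of ZFC. For the first, which goes back to Ketonen, see \cite[Section 3.3]{GoldbergBook}. The second is a form of the Dodd--Jensen lemma; see \cite[Section 3.5]{GoldbergBook}. The third is the usual linear iterability theorem of Gaifman, Kunen and Mitchell; see \cite{Mitchell}.

\begin{theorem}\label{Thm:ZFCFacts}
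\leavevmode
\begin{enumerate}
\item The Ketonen order on the measures on any ordinal is wellfounded.
\item If $i,k\colon N\to Q$ are embeddings and $i$ is an internal ultrapower embedding, then $i(\alpha)\leq k(\alpha)$ for every ordinal $\alpha$.
\item Every linear iteration of an inner model by internal ultrapowers, with direct limits taken at limit stages, has wellfounded models. The iteration need not belong to the initial model.
\end{enumerate}
\end{theorem}

By (1) and the absoluteness of wellfoundedness, the Ketonen order of any inner model is wellfounded in $V$.

The next two results of Goldberg are needed only in Section \ref{Sec:General}. A nonprincipal measure $W$ is \emph{irreducible} if $j_W$ is not a composition of two nontrivial internal ultrapower embeddings.

\begin{theorem}[Goldberg, {\cite[Sections 5.3 and 8.2]{GoldbergBook}}]\label{Thm:Irreducible}
Assume \UA.
\begin{enumerate}
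\item For every measure $U$, the embedding $j_U$ is a finite iteration of internal ultrapowers, each by a measure that is irreducible in the model to which it is applied.
\item Let $W$ be irreducible and let $\lambda$ be a singular strong limit cardinal. If every set in $W$ has cardinality at least $\lambda$, then ${}^\lambda M_W\subseteq M_W$.
\end{enumerate}
\end{theorem}

\section{Translations of measures}\label{Sec:Translations}

From now on we assume \UA, except in the proof of Corollary \ref{Cor:Equivalence}. The two lemmas of this section are a version of Goldberg's Reciprocity Theorem \cite[Section 5.4]{GoldbergBook}. We include their proofs.

\begin{definition}
Let $U$ be a measure on an ordinal $\delta$, and let $W$ be a measure. A \emph{lift of $U$ to $M_W$} is a measure $Z$ of $M_W$ on $j_W(\delta)$ such that $j_W[U]\subseteq Z$. For such a $Z$, define
$$e_Z\colon M_U\to M^{M_W}_Z,\qquad e_Z([f]_U)=[j_W(f)]_Z.$$
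\end{definition}

By \L o\'s's theorem, $e_Z$ is an embedding, $e_Z(\id_U)=\id_Z$, and
$$e_Z\circ j_U=j^{M_W}_Z\circ j_W.$$
Every element of $M^{M_W}_Z$ is obtained by applying the image of a function in $V$ to $\id_Z$ and $j^{M_W}_Z(\id_W)$. Since $\id_Z$ is in the range of $e_Z$, the map $e_Z$ is an ultrapower embedding.

\begin{lemma}[Goldberg]\label{Lem:Translation}
There is a unique lift $Z$ of $U$ to $M_W$ for which $e_Z$ is close. Every lift $Z'$ of $U$ to $M_W$ satisfies $Z\kle Z'$ in $M_W$.
\end{lemma}

\begin{proof}
Let $i_0\colon M_U\to Q$ and $i_1\colon M_W\to Q$ be given by \UA. Let $Z$ be the ultrafilter on $j_W(\delta)$ derived from $i_1$ and $i_0(\id_U)$. It belongs to $M_W$ because $i_1$ is close, and it is a lift of $U$. Its factor map $h$ satisfies $h\circ e_Z=i_0$. Hence $e_Z$ is close by Lemma \ref{Lem:Close}(2).

Now let $Z$ be any lift with $e_Z$ close, and let $Z'$ be any lift. By \UA{} in $M_W$, there are internal ultrapower embeddings $\ell\colon M^{M_W}_Z\to R$ and $\ell'\colon M^{M_W}_{Z'}\to R$ with
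$$\ell\circ j^{M_W}_Z=\ell'\circ j^{M_W}_{Z'}.$$
The map $\ell\circ e_Z$ is a close ultrapower embedding, so it is internal. Apply Theorem \ref{Thm:ZFCFacts}(2) to $\ell\circ e_Z$ and $\ell'\circ e_{Z'}$ at the ordinal $\id_U$. This gives $\ell(\id_Z)\leq\ell'(\id_{Z'})$. If equality holds, then $Z=Z'$. Otherwise the ultrafilter derived from $\ell'$ and $\ell(\id_Z)$ witnesses $Z\ket Z'$ in $M_W$.

Uniqueness follows, because a wellfounded relation has no cycles.
\end{proof}

This lift is denoted by $t_W(U)$ and is called the \emph{translation} of $U$ by $W$. The two translations associated with a pair of measures describe the same ultrafilter on the product.

\begin{lemma}[Goldberg]\label{Lem:Symmetry}
Let $U$ and $W$ be measures on ordinals $\delta$ and $\varepsilon$. For every $A\subseteq\delta\times\varepsilon$,
$$\{\zeta\colon(\id_U,\zeta)\in j_U(A)\}\in t_U(W)\iff\{\xi\colon(\xi,\id_W)\in j_W(A)\}\in t_W(U).$$
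\end{lemma}

\begin{proof}
Put $Z=t_W(U)$, $e=e_Z$ and $i=j^{M_W}_Z$. Let $Y$ be the ultrafilter on $j_U(\varepsilon)$ derived from $e$ and $i(\id_W)$. Since $e$ is close, $Y$ belongs to $M_U$, and it is a lift of $W$. Its factor map $h$ satisfies
$$h(e_Y([g]_W))=e(j_U(g))(i(\id_W))=i(j_W(g))(i(\id_W))=i([g]_W).$$
Thus $h\circ e_Y=i$. So $e_Y$ is close, and $Y=t_U(W)$. Both sides of the equivalence now say that $(e(\id_U),i(\id_W))$ belongs to $e(j_U(A))=i(j_W(A))$.
\end{proof}

\section{A countably closed extender}\label{Sec:One}

Fix embeddings $j_0\colon V\to M$ and $j_1\colon V\to N$. For an ordinal $a$, let $\delta_a$ be least with $a<j_0(\delta_a)$. Let $U_a$ be the measure on $\delta_a$ derived from $j_0$ and $a$, and let $k_a\colon M_{U_a}\to M$ be the factor map. Its range is
$$H_a=\{j_0(f)(a)\colon f\colon\delta_a\to V\}\prec M.$$
Write $a\preceq_0a'$ if $a\in H_{a'}$, or equivalently if $H_a\subseteq H_{a'}$. In that case there is a function $f\colon\delta_{a'}\to\delta_a$ with $j_0(f)(a')=a$. We call $f$ a \emph{projection} from $a'$ to $a$. Any two such projections agree on a set in $U_{a'}$.

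Every $x\in M$ belongs to some $H_a$. Indeed, if $x\in j_0(X)$ and $f$ maps an ordinal onto $X$, then $x=j_0(f)(a)$ for some $a$. Applying this to pairs shows that $\preceq_0$ is directed. If ${}^\omega M\subseteq M$, applying it to $\omega$-sequences shows that $\preceq_0$ is \emph{countably directed}: every countable set has an upper bound.

Define $\varepsilon_b$, $W_b$, $\ell_b$, $K_b$ and $\preceq_1$ from $j_1$ in the same way. Thus $W_b$ is a measure on $\varepsilon_b$, and $\ell_b\colon M_{W_b}\to N$ has range $K_b$.

\begin{definition}
For ordinals $a,b$, let
$$S(a,b)=k_a\bigl(t_{U_a}(W_b)\bigr),\qquad T(a,b)=\ell_b\bigl(t_{W_b}(U_a)\bigr).$$
For $A\subseteq\delta_a\times\varepsilon_b$, let
$$A_a=\{\zeta\colon(a,\zeta)\in j_0(A)\},\qquad A^b=\{\xi\colon(\xi,b)\in j_1(A)\}.$$
\end{definition}

Then $S(a,b)\in H_a$ is a measure of $M$ on $j_0(\varepsilon_b)$ that contains $j_0[W_b]$. Similarly, $T(a,b)\in K_b$ is a measure of $N$ on $j_1(\delta_a)$ that contains $j_1[U_a]$. Applying $k_a$ and $\ell_b$ to the two sides of Lemma \ref{Lem:Symmetry}, we get
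\begin{equation}\label{Eq:Symmetry}
A_a\in S(a,b)\iff A^b\in T(a,b).
\end{equation}
Every subset of $j_0(\varepsilon_b)$ that belongs to $H_a$ has the form $A_a$: for the set $j_0(f)(a)$, take $A=\{(\xi,\zeta)\in\delta_a\times\varepsilon_b\colon\zeta\in f(\xi)\}$. Likewise, every subset of $j_1(\delta_a)$ that belongs to $K_b$ has the form $A^b$.

\begin{lemma}\label{Lem:Monotone}
\leavevmode
\begin{enumerate}
\item If $a\preceq_0a'$, then $S(a',b)\kle S(a,b)$ in $M$. If $b\preceq_1b'$, then $T(a,b')\kle T(a,b)$ in $N$.
\item Suppose that $a\preceq_0a'$, that $f$ is a projection from $a'$ to $a$, and that $S(a',b)=S(a,b)$. Then $T(a,b)$ is the pushforward of $T(a',b)$ by $j_1(f)$, computed in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S(a,b)\in H_a\subseteq H_{a'}$ and $j_0[W_b]\subseteq S(a,b)$. So $k_{a'}^{-1}(S(a,b))$ is a lift of $W_b$ to $M_{U_{a'}}$. Apply Lemma \ref{Lem:Translation} and then $k_{a'}$. The second assertion is symmetric.

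(2) Both measures belong to $K_b\prec N$, so it is enough to show that they agree on the sets in $K_b$. Let $A\subseteq\delta_a\times\varepsilon_b$, and put
$$B=\{(\xi,\zeta)\in\delta_{a'}\times\varepsilon_b\colon(f(\xi),\zeta)\in A\}.$$
Then $B_{a'}=A_a$ and $B^b=j_1(f)^{-1}[A^b]$. By \eqref{Eq:Symmetry},
\begin{align*}
A^b\in T(a,b)&\iff A_a\in S(a,b)\iff B_{a'}\in S(a',b)\\
&\iff j_1(f)^{-1}[A^b]\in T(a',b).\qedhere
\end{align*}
\end{proof}

For the rest of this section, assume that ${}^\omega M\subseteq M$ and that $j_0$ is an \emph{extender embedding}. The latter means that $M=\bigcup_{a<\eta}H_a$ for some ordinal $\eta$. Fix such an $\eta$, and let the variables $a,a'$ range over $\eta$. The preorder $(\eta,\preceq_0)$ is countably directed.

For each ordinal $b$, choose $a(b)<\eta$ so that $S(a(b),b)$ is minimal in $\{S(a,b)\colon a<\eta\}$ with respect to the Ketonen order of $M$. By Lemma \ref{Lem:Monotone}(1),
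\begin{equation}\label{Eq:Stable}
S(a,b)=S(a(b),b)\quad\text{whenever }a(b)\preceq_0a.
\end{equation}
For the same reason, $T(a,b)$ is eventually constant in $b$ when $a$ is fixed. The point at which it becomes constant depends on $a$. The next lemma provides a substitute for uniformity.

\begin{lemma}[Stabilization Lemma]\label{Lem:Stabilization}
There is an ordinal $b^*$ such that for every $b\succeq_1b^*$, the set
$$\{a<\eta\colon T(a,b)=T(a,b^*)\}$$
is cofinal in $(\eta,\preceq_0)$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $b$ there are $b'\succeq_1b$ and $a<\eta$ such that $T(a',b')\neq T(a',b)$ for all $a'\succeq_0a$. Choosing least witnesses, we obtain sequences $b_0\preceq_1b_1\preceq_1\cdots$ and $\la a_n\colon n<\omega\ra$ such that
$$T(a,b_{n+1})\neq T(a,b_n)\quad\text{whenever }a\succeq_0a_n.$$
Let $a$ be an upper bound of all the $a_n$. By Lemma \ref{Lem:Monotone}(1),
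$$T(a,b_{n+1})\ket T(a,b_n)\quad\text{in $N$, for every }n<\omega.$$
All these measures are on the same ordinal $j_1(\delta_a)$. This contradicts the wellfoundedness of the Ketonen order of $N$.
\end{proof}

\begin{theorem}\label{Thm:OneExtender}
Suppose that $j_0\colon V\to M$ is an extender embedding with ${}^\omega M\subseteq M$, and that $j_1\colon V\to N$ is an embedding. Then there are an inner model $P$ and close embeddings $i_0\colon M\to P$, $i_1\colon N\to P$ with $i_0\circ j_0=i_1\circ j_1$. Moreover, there are a cofinal set $I\subseteq(\eta,\preceq_0)$ and an ordinal $b^*$ such that:
\begin{enumerate}
\item $P=\{i_1(F)(i_0(a))\colon F\in N,\ a\in I\}$.
\item For every $a\in I$, the ultrafilter $Z_a$ on $j_1(\delta_a)$ derived from $i_1$ and $i_0(a)$ belongs to $K_{b^*}$.
\item If ${}^\omega N\subseteq N$, then ${}^\omega P\subseteq P$.
\end{enumerate}
\end{theorem}

\begin{proof}
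Let $b^*$ be as in Lemma \ref{Lem:Stabilization}, and put
$$I=\{a<\eta\colon a\succeq_0a(b^*)\},\qquad Z_a=T(a,b^*)\quad(a\in I).$$
The set $I$ is cofinal and countably directed. Each $Z_a$ belongs to $K_{b^*}$ and contains $j_1[U_a]$.

Let $a\preceq_0a'$ be in $I$, with projection $f$. By \eqref{Eq:Stable} and Lemma \ref{Lem:Monotone}(2), $Z_a$ is the pushforward of $Z_{a'}$ by $j_1(f)$. We therefore have an embedding
$$\pi_{a,a'}\colon M^N_{Z_a}\to M^N_{Z_{a'}},\qquad [F]_{Z_a}\mapsto[F\circ j_1(f)]_{Z_{a'}}.$$
It does not depend on $f$, because $j_1[U_{a'}]\subseteq Z_{a'}$. Since projections compose, these maps form a directed system. Let $P$ be its direct limit, with limit maps $\pi_a$.

Every countable subset of $P$ is contained in the range of a single $\pi_a$, so $P$ is wellfounded. It is set-like because $I$ is a set. We identify it with an inner model. If $N$ is countably closed, then so is each $M^N_{Z_a}$, and the same observation gives (3).

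Let $i_1=\pi_a\circ j^N_{Z_a}$, which is independent of $a\in I$. Put $\hat a=\pi_a(\id_{Z_a})$. The ultrafilter derived from $i_1$ and $\hat a$ is $Z_a$, and every element of $P$ has the form $i_1(F)(\hat a)$. By Lemma \ref{Lem:Close}(3), $i_1$ is close.

The measure derived from $i_1\circ j_1$ and $\hat a$ is $U_a$. Also, $i_1(j_1(f))(\hat a')=\hat a$ whenever $f$ is a projection from $a'$ to $a$. Since $M$ is the directed union of the $H_a$ for $a\in I$, it follows that
$$i_0\bigl(j_0(g)(a)\bigr)=i_1(j_1(g))(\hat a)\qquad(a\in I,\ g\colon\delta_a\to V)$$
defines an embedding $i_0\colon M\to P$. It satisfies $i_0\circ j_0=i_1\circ j_1$ and $i_0(a)=\hat a$. This gives (1) and (2). It remains to prove that $i_0$ is close.

\begin{claim}\label{Claim:Derived}
For every $b\succeq_1b^*$, the ultrafilter on $j_0(\varepsilon_b)$ derived from $i_0$ and $i_1(b)$ is $S(a(b),b)$.
\end{claim}

\begin{proof}
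Let $C\in M$ be a subset of $j_0(\varepsilon_b)$. By the choice of $b^*$, there is $a\in I$ such that
$$a\succeq_0a(b),\qquad C\in H_a,\qquad T(a,b)=T(a,b^*)=Z_a.$$
Write $C=A_a$ with $A\subseteq\delta_a\times\varepsilon_b$. Then
\begin{align*}
i_1(b)\in i_0(C)&\iff(\hat a,i_1(b))\in i_0(j_0(A))=i_1(j_1(A))\\
&\iff\hat a\in i_1(A^b)\\
&\iff A^b\in Z_a=T(a,b)\\
&\iff C\in S(a,b)=S(a(b),b).
\end{align*}
The last line uses \eqref{Eq:Symmetry} and \eqref{Eq:Stable}.
\end{proof}

Let $y=i_1(F)(\hat a)$ be an element of $P$. Choose $b\succeq_1b^*$ and $g$ with $F=j_1(g)(b)$, where every value of $g$ is a function on $\delta_a$. Define $G\in M$ by $G(\zeta)=j_0(g)(\zeta)(a)$. Then $y=i_0(G)(i_1(b))$. By Claim \ref{Claim:Derived} and Lemma \ref{Lem:Close}(3), $i_0$ is close.
\end{proof}

\section{A set of extenders}\label{Sec:Set}

Theorem \ref{Thm:OneExtender} places no condition on $N$, so it can be applied repeatedly, even after limit stages. The resulting steps need not be internal, so Theorem \ref{Thm:ZFCFacts}(3) does not apply to them directly. We use clause (2) of Theorem \ref{Thm:OneExtender} to cover each countable part of the limit by an internal iteration.

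\begin{proof}[Proof of Theorem \ref{Thm:Simultaneous}]
We construct inner models $N_\xi$ for $\xi\leq\theta$ and a commuting system of close embeddings $e_{\zeta,\xi}\colon N_\zeta\to N_\xi$, starting with $N_0=N$.

Given $N_\xi$, apply Theorem \ref{Thm:OneExtender} with $j_0=j_{E_\xi}$ and $j_1=e_{0,\xi}\circ j$. Call the resulting model $N_{\xi+1}$, and call the close embeddings
$$h_\xi\colon M_{E_\xi}\to N_{\xi+1},\qquad e_{\xi,\xi+1}\colon N_\xi\to N_{\xi+1}.$$
Let $I_\xi$, $b_\xi$ and $\la Z^\xi_a\colon a\in I_\xi\ra$ be the accompanying objects. At limit stages take direct limits. Each step is determined by a set, and all choices can be made by taking least ordinals, so the recursion can be carried out in ZFC.

Let $\lambda\leq\theta$ be a limit ordinal, and assume that all earlier models are wellfounded. The direct limit $N_\lambda$ is set-like.

\begin{claim}
$N_\lambda$ is wellfounded.
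\end{claim}

\begin{proof}
For $\xi<\lambda$ and $a\in I_\xi$, let $s(\xi,a)=e_{\xi+1,\lambda}(h_\xi(a))$. For $X\subseteq N_\lambda$, let
$$\Hull(X)=\{e_{0,\lambda}(F)(x_1,\ldots,x_n)\colon F\in N,\ n<\omega,\ x_1,\ldots,x_n\in X\}\prec N_\lambda.$$
By clause (1) of Theorem \ref{Thm:OneExtender} and induction on $\xi\leq\lambda$,
$$e_{\xi,\lambda}[N_\xi]=\Hull(\{s(\zeta,a)\colon\zeta<\xi,\ a\in I_\zeta\}).$$

Let $X\subseteq N_\lambda$ be countable. Closing off in $\omega$ steps, find a countable set $\Gamma$ of pairs $(\xi,a)$, with $\xi<\lambda$ and $a\in I_\xi$, such that:
\begin{itemize}
\item $X\subseteq\Hull(s[\Gamma])$;
\item if $(\xi,a)\in\Gamma$, then $e_{\xi,\lambda}(b_\xi)\in\Hull(\{s(\zeta,c)\colon(\zeta,c)\in\Gamma,\ \zeta<\xi\})$.
\end{itemize}
Let $J$ be the set of first coordinates of members of $\Gamma$. For $\xi\in J$, choose an upper bound $a_\xi\in I_\xi$ of $\{a\colon(\xi,a)\in\Gamma\}$. Then $s(\xi,a)\in\Hull(\{s(\xi,a_\xi)\})$ for every $(\xi,a)\in\Gamma$. For $\xi\leq\lambda$, put
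$$Y_\xi=\Hull(\{s(\zeta,a_\zeta)\colon\zeta\in J\cap\xi\})\subseteq e_{\xi,\lambda}[N_\xi].$$
This is a continuous elementary chain with $Y_0\cong N$ and $X\subseteq Y_\lambda$. If $\xi\notin J$, then $Y_{\xi+1}=Y_\xi$.

Suppose that $\xi\in J$. Write $s=s(\xi,a_\xi)$ and $Z=e_{\xi,\lambda}(Z^\xi_{a_\xi})$. By clause (2) of Theorem \ref{Thm:OneExtender}, $Z^\xi_{a_\xi}=e_{0,\xi}(j(g))(b_\xi)$ for some $g\in V$. Since $e_{\xi,\lambda}(b_\xi)\in Y_\xi$, we have $Z\in Y_\xi$. For every $B\in Y_\xi$ contained in the underlying set of $Z$,
$$N_\lambda\vDash\ s\in B\leftrightarrow B\in Z.$$
Finally, $Y_{\xi+1}=\{F(s)\colon F\in Y_\xi\}$. Thus the inclusion of $Y_\xi$ in $Y_{\xi+1}$ is, up to isomorphism, the internal ultrapower of $Y_\xi$ by $Z$.

The chain $\la Y_\xi\colon\xi\leq\lambda\ra$ is therefore isomorphic to a linear iteration of $N$ by internal ultrapowers. By Theorem \ref{Thm:ZFCFacts}(3), $Y_\lambda$ is wellfounded. So $X$ contains no infinite descending sequence.
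\end{proof}

Identify $N_\lambda$ with an inner model. Each $e_{\xi,\lambda}$ is close: if $y=e_{\zeta,\lambda}(y')$ with $\xi\leq\zeta<\lambda$, then $e_{\xi,\lambda}^{-1}[y]=e_{\xi,\zeta}^{-1}[y']\in N_\xi$. This completes the recursion.

Set $P=N_\theta$, $e=e_{0,\theta}$ and $i_\xi=e_{\xi+1,\theta}\circ h_\xi$. These maps are close, and $i_\xi\circ j_{E_\xi}=e\circ j$ for every $\xi<\theta$.
\end{proof}

\section{Arbitrary countably closed embeddings}\label{Sec:General}

To finish, we remove the assumption that $j_0$ is an extender embedding. Under \UA{} it holds automatically.

\begin{theorem}\label{Thm:Extender}
Assume \UA. If $j\colon V\to M$ is an embedding and ${}^\omega M\subseteq M$, then $j$ is an extender embedding.
\end{theorem}

\begin{proof}
Use the notation of Section \ref{Sec:One} with $j_0=j$, and suppose that $j$ is not an extender embedding. Then for every $\lambda$, some ordinal lies outside $\bigcup_{a<\lambda}H_a$.

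Since $j$ is continuous at ordinals of countable cofinality, it fixes arbitrarily large $\beth$-fixed points of countable cofinality. Choose an increasing sequence $\la\lambda_n\colon n<\omega\ra$ of such cardinals, together with ordinals $\xi_n<\lambda_{n+1}$ such that
$$\xi_n\notin\{j(f)(\zeta)\colon f\colon\lambda_n\to V,\ \zeta<\lambda_n\}.$$
By countable closure, there is an ordinal $a$ with $\xi_n\in H_a$ for all $n$. Let $U=U_a$. As $k_a\circ j_U=j$, both $j_U$ and $k_a$ fix every $\lambda_n$. Hence $k_a^{-1}(\xi_n)<\lambda_{n+1}$ and
\begin{equation}\label{Eq:Generator}
k_a^{-1}(\xi_n)\notin\{j_U(f)(\zeta)\colon f\colon\lambda_n\to V,\ \zeta<\lambda_n\}.
\end{equation}

By Theorem \ref{Thm:Irreducible}(1), write $j_U=i_{r-1}\circ\cdots\circ i_0$. Here $Q_0=V$, and $i_s\colon Q_s\to Q_{s+1}$ is the ultrapower by an irreducible measure $D_s$ of $Q_s$. Every $i_s$ fixes every $\lambda_n$, because their composition does. So in each $Q_s$, every $\lambda_n$ is a $\beth$-fixed point of countable cofinality.

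If $\crit(i_s)<\lambda_n$, then $D_s$ contains a set of $Q_s$-cardinality less than $\lambda_n$. Otherwise, by Theorem \ref{Thm:Irreducible}(2) in $Q_s$, the model $Q_{s+1}$ would be closed under the $\lambda_n$-sequences of $Q_s$. As $i_s(\lambda_n)=\lambda_n>\crit(i_s)$, this would contradict Kunen's inconsistency theorem \cite{Kunen} in $Q_s$.

Fix $n$ such that none of the finitely many critical points lies in $[\lambda_n,\lambda_{n+1}]$. Let $u_s\colon V\to Q_s$ be the composition of the first $s$ maps, and put
$$X_s=\{u_s(f)(\zeta)\colon f\colon\lambda_n\to V,\ \zeta<\lambda_n\}.$$
Since $\lambda_n$ is closed under G\"odel pairing, $X_s\prec Q_s$. Also, $u_s[V]\cup\lambda_n\subseteq X_s$ and $i_s[X_s]\subseteq X_{s+1}$.

We show by induction on $s\leq r$ that $\lambda_{n+1}\subseteq X_s$. For $s=0$, use constant functions. Assume the statement for $s<r$. If $\crit(i_s)>\lambda_{n+1}$, then $\lambda_{n+1}=i_s[\lambda_{n+1}]\subseteq X_{s+1}$.

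Otherwise $\crit(i_s)<\lambda_n$, and we may assume that $D_s$ is a measure on some $\nu<\lambda_n$. Then $\id_{D_s}<i_s(\nu)<\lambda_n$. The image under $u_s$ of a bijection from $\lambda_{n+1}$ onto $V_{\lambda_{n+1}}$ belongs to $X_s$, so the induction hypothesis gives $V_{\lambda_{n+1}}^{Q_s}\subseteq X_s$. Every $\xi<\lambda_{n+1}$ equals $i_s(g)(\id_{D_s})$ for some $g\colon\nu\to\xi+1$ in $Q_s$. This $g$ lies in $X_s$, and so $\xi\in X_{s+1}$.

Thus $\lambda_{n+1}\subseteq X_r$, contrary to \eqref{Eq:Generator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Theorem \ref{Thm:Extender}, $j_0$ is an extender embedding. Apply Theorem \ref{Thm:OneExtender}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Equivalence}]
\UA{} implies Close Comparison by Theorem \ref{Thm:Main}. For the converse, which is Goldberg's observation, let $U,W$ be measures on ordinals. Their ultrapowers are countably closed, so there are close embeddings $i_0\colon M_U\to P$ and $i_1\colon M_W\to P$ with $i_0\circ j_U=i_1\circ j_W$. The first paragraph of the proof of Lemma \ref{Lem:Translation} uses only the closeness of these maps. It gives a lift $Z$ of $U$ to $M_W$ for which $e_Z$ is close. Then $e_Z$ and $j^{M_W}_Z$ are internal ultrapower embeddings witnessing \UA{} for $U$ and $W$.
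\end{proof}

In Section \ref{Sec:One}, countable closure was used to bound the ordinals $a_n$ in the Stabilization Lemma and to show that $P$ is wellfounded. We do not know whether it can be dropped altogether.

\begin{question}\label{Q}
Does \UA{} imply that any two extender ultrapowers can be compared by close embeddings, even when neither is countably closed?
\end{question}

\end{document}
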